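\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\q}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ct}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}

\title{Novikov--Veselov Symmetries of the $O(N)$ Sigma Model\\
from a Single Pseudo-Differential Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
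Krichever and Nekrasov proved that the Novikov--Veselov flows are commuting
symmetries of the two-dimensional $O(N)$ sigma model, and deduced that the Fermi
curve of a doubly periodic solution is algebraic. We give a short self-contained
proof. It rests on the operator $\cE=\sum_i q^i\p_z^{-1}q^i_z$ built from the
field $\q$. Locally, the Lax operator of the hierarchy is a root of $\cE^{-1}$,
and the flows are tangent to the sphere for reasons of parity. On a torus, $\cE$
is a function of the Lax operator by Liouville's theorem. The passage to the
Fermi curve needs no smoothness or irreducibility assumption.
\end{abstract}

\section{Introduction}

Harmonic maps from a surface to a sphere are the classical solutions of the
$O(N)$ sigma model. Let $z$, $\zb$ be conformal coordinates on the surface, put
$\p=\p_z$, $\pb=\p_\zb$, and let $(\cdot,\cdot)$ be the standard bilinear form on
$\BC^N$. The action $\int(\q_z,\q_\zb)+u\,((\q,\q)-1)$ leads to the equations
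\begin{gather}
H\q=0,\qquad H=-\p\pb+u, \label{schr}\\
(\q,\q)=1. \label{sphere}
\end{gather}
Throughout, a \emph{solution} is a complex solution of \eqref{schr},
\eqref{sphere}. Differentiation of \eqref{sphere} gives
\begin{equation}\label{u}
(\q,\q_z)=0,\qquad u=-(\q_z,\q_\zb).
\end{equation}

\subsection{Periodic solutions and their spectral curves}

Pohlmeyer \cite{Poh} found a zero-curvature representation of these equations.
For harmonic tori in $S^3$, Hitchin \cite{Hit} proved that the resulting spectral
curve has finite genus. Finiteness theorems for higher-dimensional spheres were
obtained in \cite{BFPP,Bur}. The isotropic maps are outside the scope of these
results.

The approach of \cite{Kr94,KN21} works with the operator $H$ itself. Let
$\Sigma=\BR^2/\BZ^2$ and
\[
z=x+\tau y,\qquad \zb=x+\bar\tau y .
\]
Here $\tau$ and $\bar\tau$ are distinct non-real numbers, not necessarily
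conjugate, so that $\p$, $\pb$ and $H$ are elliptic. A \emph{periodic} function is
a smooth function on $\Sigma$. For periodic $u$, let
$C_u\subset\BC^\times\times\BC^\times$ be the set of pairs $(w_x,w_y)$ for which
$H\phi=0$ has a non-zero \emph{Bloch solution},
\[
\phi(x+1,y)=w_x\phi(x,y),\qquad \phi(x,y+1)=w_y\phi(x,y).
\]
The normalization $\cC_u$ of $C_u$ is the \emph{Fermi curve}. For a generic
potential its genus is infinite \cite{Kr89}.

\subsection{The theorem of Krichever and Nekrasov}

The Novikov--Veselov (NV) hierarchy \cite{NV} deforms $u$ together with the
solutions of $H\phi=0$. The latter evolve by $\p_{t_n}\phi=L_n\phi$, where $L_n$
is a differential operator in $\p$ of order $2n+1$. The main result of
\cite{KN22} is that the flows $\p_{t_n}\q=L_n\q$ preserve the constraint
\eqref{sphere}, both locally \cite[Theorem~3.1]{KN22} and on the torus
\cite[Theorem~4.3]{KN22}, and that the Fermi curve of every periodic solution is
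therefore algebraic \cite[Sections~1.5 and~4.2]{KN22}. We prove these statements
as Theorems~\ref{th:local}, \ref{th:torus}, \ref{th:gap} and \ref{th:fermi}.

The proof in \cite{KN22} compares the moments $(\q,\p^i\q)$ with residues formed
from a wave function. The two sequences are shown to obey the same infinite
triangular system of differential equations. They are then matched one by one,
by an induction on the Cauchy data of the wave function in the local case, and by
a second induction in the periodic case. The step to commuting operators uses,
in addition, the conserved densities of the hierarchy.

\subsection{One operator in place of the moments}

We replace all of this by two properties of the pseudo-differential operator
\begin{equation}\label{E}
\cE=\sum_{i=1}^N q^i\,\p^{-1}q^i_z .
\end{equation}
It commutes with $\p^{-1}H$, and it is even with respect to the BKP involution
(Lemma~\ref{lm:key}). Each property is checked in a few lines. The first makes
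$\cE$ a function of the Lax operator $\cL$. Then $(\q,L_n\q)$ is the coefficient of
$\p^0$ in the odd operator $-\cL^{2n+1}\cE$, and an odd operator has no such term.
No result of \cite{KN22} is used.

\begin{rem}
The surrounding tools are known. Section~\ref{s:NV} is the BKP formalism of
\cite{DJKM}, adapted to $H$ as in \cite{Kr06,Car,KN22}; in particular, the use of
$\p^{-1}H$ and the form of Lemma~\ref{lm:triple} follow Carpentier \cite{Car}. We
include the proofs for completeness. Operators $a\p^{-1}b$ are standard in
symmetry reductions of the KP and BKP hierarchies \cite{LW,CHH}, and
Krichever \cite{Kr95} related self-consistent potentials to rational reductions
of KP. The eigenvalue of $\cE$ is the series $E(k)$ of \cite[Lemma~4.4]{KN22}, the
formal counterpart of the meromorphic function $E$ of \cite{KN21}. The use of the
linearized equation in Section~\ref{ss:gap} is taken from \cite{KN22} and goes
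back to Pinkall and Sterling \cite{PS}. What we add is the use of \eqref{E} to
prove the theorem, and the direct argument of Section~\ref{ss:fermi}.
\end{rem}

\begin{rem}
The paper \cite{KN22} also describes the Baker--Akhiezer function of a smooth
spectral curve, and constructs solutions from Calogero--Moser curves. These are
separate results, which we do not revisit.
\end{rem}

\section{Novikov--Veselov hierarchy in operator form}\label{s:NV}

In Sections~\ref{s:NV} and~\ref{s:local} the functions are defined on a simply
connected domain. They may be smooth in $x$, $y$, or holomorphic in independent
variables $z$, $\zb$. As in \cite{KN22}, a \emph{flow} is an evolutionary vector
field, and it \emph{preserves} a system of equations if it is tangent to it.

\subsection{Even and odd operators}

We use formal pseudo-differential operators $X=\sum_{j\le d}f_j\p^j$; see
\cite{Dic}. Products are compositions, and from now on the result of applying a
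differential operator $L$ to a function $f$ is written $L(f)$. Subscripts $z$, $\zb$
denote derivatives of the coefficients. Put
\[
X_+=\sum_{j\ge0}f_j\p^j,\qquad X_-=X-X_+,\qquad \res X=f_{-1},\qquad \ct{X}=f_0 .
\]
The formal adjoint ($f^*=f$, $\p^*=-\p$, $\pb^*=-\pb$) respects the splitting
$X=X_++X_-$, and $\res X^*=-\res X$. If $L$ is a differential operator, then
$La-L(a)$ is a differential operator divisible by $\p$ on the right. This and the
adjoint statement give
\begin{equation}\label{minus}
(La\p^{-1}b)_-=L(a)\p^{-1}b,\qquad (a\p^{-1}bL)_-=a\p^{-1}L^*(b).
\end{equation}

The BKP involution is $X^\dagger=\p^{-1}X^*\p$. It reverses products, and it
multiplies the leading coefficient of an operator of order $d$ by $(-1)^d$. We call
$X$ \emph{even} if $X^\dagger=X$ and \emph{odd} if $X^\dagger=-X$. Thus a non-zero
even (odd) operator has even (odd) order. From the identity
\begin{equation}\label{dagger}
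X^\dagger\p^{-1}=-(X\p^{-1})^*
\end{equation}
we get $\ct{X^\dagger}=\ct{X}$.

\begin{lem}\label{lm:odd}
If $X$ is odd, then $\ct X=0$, and $X_+$, $X_-$ are odd.
\end{lem}

\begin{proof}
We have $\ct X=\ct{X^\dagger}=-\ct X$. Hence $X_+\p^{-1}=(X\p^{-1})_+$. By
\eqref{dagger}, $X\p^{-1}$ is self-adjoint. So is its differential part, which
means that $X_+$ is odd.
\end{proof}

\subsection{The wave operators}

It is convenient to replace $H$ by
\[
D=-\p^{-1}H=\bar\p-\p^{-1}u,\qquad D^\dagger=-D .
\]
A \emph{formal Baker--Akhiezer (BA) solution} is a series $\psi=\Phi\e^{kz}$
annihilated by $H$, where $\Phi=1+\sum_{s\ge1}\xi_s\p^{-s}$. It is
\emph{self-dual} if
\[
\res_\infty\psi(-k)\,\p^s\psi(k)\,\frac{\dd k}k=-\delta_{s,0},\qquad s\ge0 .
\]
For any $X$, $Y$ the coefficient of $k^{-1}$ in $(X\e^{kz})(Y\e^{-kz})$ is
$\res XY^*$, as one sees by taking $X=a\p^i$, $Y=b\p^j$. Therefore
\begin{equation}\label{pairing}
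\res_\infty\psi(-k)\,X\psi(k)\,\frac{\dd k}k
=-\res\big(X\Phi\p^{-1}\Phi^*\big)=-\ct{X\Phi\Phi^\dagger}.
\end{equation}
An operator $Y$ of order at most $0$ is determined by the functions
$\ct{\p^sY}$, $s\ge0$. So $\psi$ is a self-dual formal BA solution if and only if
\begin{equation}\label{phase}
D=\Phi\,\pb\,\Phi^{-1},\qquad \Phi^\dagger=\Phi^{-1}.
\end{equation}
Its \emph{Lax operator} $\cL=\Phi\p\Phi^{-1}$ is then odd, commutes with $D$, and
satisfies $\cL\psi=k\psi$. Neither \eqref{phase} nor $\cL$ is affected by the change
\begin{equation}\label{rho}
\psi\mapsto\rho(k)\psi,\qquad \Phi\mapsto\Phi\rho(\p),\qquad
\rho\in1+k^{-1}\BC[[k^{-1}]],\quad \rho(k)\rho(-k)=1 .
\end{equation}

We shall construct $\Phi$ as an infinite product of factors
\begin{equation}\label{g}
g_{f,s}=\exp\tfrac12\big(f\p^{-s}-(f\p^{-s})^\dagger\big)=1+f\p^{-s}+\cdots,
\qquad s=1,3,5,\dots,
\end{equation}
each of which satisfies $g^\dagger=g^{-1}$. Modulo terms of order less than $-s$,
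the conjugation $X\mapsto g^{-1}Xg$ adds $f_z\p^{-s}$ to $\p$, adds
$f_\zb\p^{-s}$ to $\pb$, and fixes the operators of negative order.

\subsection{The flows}

Given \eqref{phase}, put for $n\ge0$
\[
L_n=(\cL^{2n+1})_+,\qquad M_n=(\cL^{2n+1})_-,\qquad F_n=\res\cL^{2n+1}.
\]
By Lemma~\ref{lm:odd}, $L_n$ and $M_n$ are odd, so that $\p L_n=-L_n^*\p$. Also
$\ct{L_n}=0$, so $L_n$ agrees with the strictly positive part used in \cite{KN22}.

\begin{lem}\label{lm:triple}
We have $\p\,[L_n,D]=HL_n+L_n^*H=(F_n)_\zb$.
\end{lem}

\begin{proof}
The first equality follows from $\p D=-H$ and $\p L_n=-L_n^*\p$. It shows that
$\p[L_n,D]$ contains no negative powers of $\p$. On the other hand,
$\p[L_n,D]=\p[D,M_n]=(F_n)_\zb+O(\p^{-1})$.
\end{proof}

\begin{lem}\label{lm:flows}
The flows
\begin{equation}\label{flows}
\p_{t_n}u=-(F_n)_\zb,\qquad \p_{t_n}\Phi=-M_n\Phi,\qquad \p_{t_n}\q=L_n(\q)
\end{equation}
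preserve the equations \eqref{schr}, \eqref{phase}, and commute.
\end{lem}

\begin{proof}
Lemma~\ref{lm:triple} gives $H(L_n(\q))=(F_n)_\zb\,\q$ and $\p_{t_n}D=[D,M_n]$.
Since $M_n$ is odd, all the equations are preserved. Next,
$\p_{t_n}\cL=[\cL,M_n]=[L_n,\cL]$, whence
\[
\p_{t_n}\cL^{2j+1}-\p_{t_j}\cL^{2n+1}=[L_n,L_j]-[M_n,M_j].
\]
The differential part of this identity gives $[\p_{t_n},\p_{t_j}]\q=0$. The
negative part gives $[\p_{t_n},\p_{t_j}]\Phi=0$. Finally, $u=(\xi_1)_\zb$ by
\eqref{phase}.
\end{proof}

These are the NV flows. The sign in the first equation, which differs from the
one printed in \cite{KN22}, is the one for which $\p_{t_0}u=u_z$.

\section{The local symmetries of the $O(N)$ model}\label{s:local}

For vector functions we write $\mathbf a\p^{-1}\mathbf b=\sum_ia^i\p^{-1}b^i$.
Thus $\cE=\q\p^{-1}\q_z$.

\begin{theo}\label{th:local}
Let $\q$ be a solution such that, for some $m\ge1$,
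\begin{equation}\label{wm}
(\p^j\q,\p^j\q)=0\quad(0<j<m),\qquad (\p^m\q,\p^m\q)=(-1)^{m+1}.
\end{equation}
\begin{enumerate}\itemsep=0pt
\item[$(a)$] There is a self-dual formal BA solution whose Lax operator satisfies
$\cL^{-2m}=\cE$. It is unique up to \eqref{rho}.
\item[$(b)$] The coefficients of the corresponding operators $L_n$ are
differential polynomials in $\q$. The flows $\p_{t_n}\q=L_n(\q)$ preserve
\eqref{schr}, \eqref{sphere} and \eqref{wm}, and commute.
\item[$(c)$] If the flows of another self-dual formal BA solution preserve
\eqref{sphere}, then its Lax operator is $\cL+c_1\cL^{-1}+c_2\cL^{-3}+\cdots$ with
constant $c_j$.
\end{enumerate}
\end{theo}

\begin{rem}
By $(c)$, the equation $\cL^{-2m}=\cE$ only fixes the choice of the parameter $k$.
It is the normalization under which uniqueness is proved in
\cite[Lemma~3.3 and Remark~4.5]{KN22}, namely
$(\q,\p^i\q)=\res_\infty\psi(-k)\,\p^i\psi(k)\,k^{-2m-1}\dd k$. Indeed, for
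$i\ge1$ the left side is $-\ct{\p^i\cE}$ by \eqref{K} below, and the right side is
$-\ct{\p^i\cL^{-2m}}$ by \eqref{pairing}.
\end{rem}

The next two lemmas hold for every solution, with or without \eqref{wm}.

\begin{lem}\label{lm:key}
The operator $\cE$ is even and commutes with $D$.
\end{lem}

\begin{proof}
Since $\p^{-1}\q\,\p=\q-\p^{-1}\q_z$ and $(\q,\q)=1$, we have
\begin{equation}\label{K}
\q\p^{-1}\q=(1-\cE)\p^{-1}.
\end{equation}
The left side is skew-adjoint, so $\cE$ is even by \eqref{dagger}. By
\eqref{schr} and \eqref{u},
\[
\p\,\q_\zb\p^{-1}\q_z=u\,\q\p^{-1}\q_z+(\q_\zb,\q_z)=u(\cE-1).
\]
Therefore
\[
\cE_\zb=\q_\zb\p^{-1}\q_z+\q\p^{-1}\q\,u
=\p^{-1}u(\cE-1)+(1-\cE)\p^{-1}u=[\p^{-1}u,\cE],
\]
which says that $[D,\cE]=0$.
\end{proof}

\begin{lem}\label{lm:crit}
Let $\cL$ be the Lax operator of a self-dual formal BA solution. Then
$(\q,L_n(\q))=0$ for all $n$ if and only if
\begin{equation}\label{EL}
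\cE=E(\cL)\quad\text{for some }E\in\BC[[k^{-2}]].
\end{equation}
In this case the flows \eqref{flows} preserve both \eqref{sphere} and \eqref{EL},
with $E$ fixed.
\end{lem}

\begin{proof}
The operator $M_n\,\q\p^{-1}\q$ has order at most $-2$. Hence \eqref{minus} and
\eqref{K} give
\begin{equation}\label{tangent}
(\q,L_n(\q))=\res\big(\cL^{2n+1}\q\p^{-1}\q\big)=\ct{\cL^{2n+1}(1-\cE)}
=-\ct{\cL^{2n+1}\cE}.
\end{equation}
If \eqref{EL} holds, then $\cL^{2n+1}\cE$ is odd, and \eqref{tangent} vanishes by
Lemma~\ref{lm:odd}. Moreover, by \eqref{minus} and $\p L_n=-L_n^*\p$,
\[
\p_{t_n}\cE=L_n(\q)\p^{-1}\q_z-\q\p^{-1}L_n^*(\q_z)=[L_n,\cE]_- .
\]
This equals $\p_{t_n}E(\cL)$, because
$\p_{t_n}E(\cL)=[L_n,E(\cL)]=[E(\cL),M_n]$ has negative order.

Conversely, let \eqref{tangent} vanish for all $n$. Suppose that we have constants
$e_j$ such that
\[
Y=\cE-\sum_{j<n}e_j\cL^{-2j}=f\p^{-2n}+\cdots,
\]
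as is the case for $n=0$. The operator $Y$ is even, and $[D,Y]=0$ gives $f_\zb=0$.
By assumption $\ct{\cL^{2n+1}Y}=0$. Applying $\dagger$ we get
$\ct{Y\cL^{2n+1}}=0$, and the difference of the two equations is $(2n+1)f_z=0$.
So $f$ is a constant $e_n$. The even operator $Y-e_n\cL^{-2n}$ has order at most
$-2n-2$, and \eqref{EL} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Put $K_j=(\p^j\q)\p^{-1}(\p^j\q)$, where $\p^j\q$ is the $j$-th derivative. By the
Leibniz rule $K_1=\p\cE$, and $K_{j+1}=-\p K_j\p$ whenever $(\p^j\q,\p^j\q)=0$. As
$K_j=(\p^j\q,\p^j\q)\p^{-1}+\cdots$, the conditions \eqref{wm} say exactly that
\[
\cE=\p^{-2m}+\text{lower order terms}.
\]
Let $\cL=\p+\cdots$ be the unique monic root of degree $2m$ of $\cE^{-1}$. Its
coefficients are differential polynomials in $\q$. It is odd, because
$-\cL^\dagger$ is also such a root. It commutes with $D$, because a leading term
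$c\,\p^j$ in $[D,\cL]$ would give the leading term $2mc\,\p^{j+2m-1}$ in
$[D,\cE^{-1}]=0$.

We now conjugate the pair $(\cL,D)$ to $(\p,\pb)$, starting from $\Phi=1$. Suppose
that $\Phi^\dagger=\Phi^{-1}$ and
\[
\Phi^{-1}\cL\Phi=\p+a\p^{-s}+\cdots,\qquad \Phi^{-1}D\Phi=\pb+b\p^{-s}+\cdots,
\]
where $s\ge0$ and $(a,b)\ne(0,0)$. Both operators are odd, so $s$ is odd. They
commute, so $a_\zb=b_z$. Choose $f$ with $f_z=-a$, $f_\zb=-b$, and replace $\Phi$
by $\Phi g_{f,s}$. This increases $s$. In the limit we obtain \eqref{phase} and
$\cL=\Phi\p\Phi^{-1}$. If $\tilde\Phi$ has the same properties, then
$\Phi^{-1}\tilde\Phi$ commutes with $\p$ and $\pb$, so it is an operator $\rho(\p)$
as in \eqref{rho}. This proves $(a)$.

By Lemmas~\ref{lm:flows} and \ref{lm:crit}, the flows \eqref{flows} commute and
preserve \eqref{schr}, \eqref{sphere} and the relation $\cE=\cL^{-2m}$. That
relation implies \eqref{wm} and expresses $\cL$ through $\q$. This proves $(b)$.

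If $\tilde\cL$ is a Lax operator as in $(c)$, then $\cE=E(\tilde\cL)$ by
Lemma~\ref{lm:crit}, where $E=k^{-2m}+\cdots$ is even. So $\cL$ is the odd series
$E^{-1/2m}=k+\cdots$ evaluated at $\tilde\cL$. Inverting this series gives $(c)$.
\end{proof}

For example, if $m=1$, then $\cE=\p^{-2}-(\q_{zz},\q_{zz})\p^{-4}+\cdots$, and the
first non-trivial flow is
$\p_{t_1}\q=\q_{zzz}+\frac32(\q_{zz},\q_{zz})\,\q_z$. The flows $\bar t_n$ are
obtained by exchanging $z$ and $\zb$.

\section{The $O(N)$ model on a torus}

\subsection{The periodic symmetries}

By Fourier expansion, a periodic function annihilated by $\pb$ is constant, and a
periodic function has the form $f_\zb$ with periodic $f$ if and only if its mean
value is zero.

\begin{lem}\label{lm:bloch}
For periodic $u$ there is a self-dual formal BA solution
\[
\psi=\Phi_0\,\e^{kz+\ell(k)\zb},\qquad \ell\in k^{-1}\BC[[k^{-1}]],
\]
where $\Phi_0=1+O(\p^{-1})$ has periodic coefficients. It is unique up to
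\eqref{rho}, and its Lax operator $\cL$ is periodic. Every periodic
pseudo-differential operator commuting with $D$ is a Laurent series in $\cL^{-1}$
with constant coefficients.
\end{lem}

\begin{proof}
Here $\Phi=\Phi_0\e^{\zb\ell(\p)}$ and $\cL=\Phi_0\p\Phi_0^{-1}$. The first
equation in \eqref{phase} reads $\Phi_0^{-1}D\Phi_0=\pb-\ell(\p)$. The second holds
if $\Phi_0^\dagger=\Phi_0^{-1}$ and $\ell$ is odd. Starting from $\Phi_0=1$,
$\ell=0$, suppose that these last two conditions hold and that
\[
\Phi_0^{-1}D\Phi_0=\pb-\ell(\p)+b\p^{-s}+\cdots,\qquad b\neq0 .
\]
Then $s$ is odd. Choose a periodic $f$ such that $b+f_\zb$ is a constant $c$.
Replacing $\Phi_0$ by $\Phi_0g_{f,s}$ and $\ell$ by $\ell-ck^{-s}$ increases $s$.
This proves existence.

If $(\tilde\Phi_0,\tilde\ell)$ is a second solution, then
$\rho=\Phi_0^{-1}\tilde\Phi_0=\sum\rho_s\p^{-s}$ satisfies
$\rho_\zb=\ell(\p)\rho-\rho\,\tilde\ell(\p)$. Write $\ell=\sum\ell_sk^{-s}$. If
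$\rho_j$ is constant and $\ell_j=\tilde\ell_j$ for $j<s$, then
$(\rho_s)_\zb=\ell_s-\tilde\ell_s$, and taking the mean value shows that both sides
vanish. So $\ell=\tilde\ell$ and $\rho$ has constant coefficients. Self-duality
gives $\rho(k)\rho(-k)=1$.

Finally, if $X=f\p^d+\cdots$ is periodic and $[D,X]=0$, then $f_\zb=0$, so $f$ is
constant. Subtract $f\cL^d$ and repeat.
\end{proof}

From now on $\cL$ is the operator of Lemma~\ref{lm:bloch}. It depends only on $u$.

\begin{theo}\label{th:torus}
The flows $\p_{t_n}u=-(F_n)_\zb$ act on periodic potentials and commute. The flows
$\p_{t_n}\q=L_n(\q)$ are commuting symmetries of the periodic $O(N)$ model. In
particular, $(\q,L_n(\q))=0$ for every periodic solution $\q$.
\end{theo}

\begin{proof}
In terms of $\Phi_0$ and $\ell$, the second equation in \eqref{flows} reads
$\p_{t_n}\Phi_0=-M_n\Phi_0$, $\p_{t_n}\ell=0$. So the commuting flows
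\eqref{flows} preserve periodicity. They are compatible with \eqref{rho}, and hence
descend to $u$ and $\q$. For a periodic solution, $\cE$ is periodic, even, and
commutes with $D$. By Lemma~\ref{lm:bloch} it has the form \eqref{EL}, and
Lemma~\ref{lm:crit} applies.
\end{proof}

\subsection{The commuting differential operators}\label{ss:gap}

\begin{theo}\label{th:gap}
Let $\q$ be a periodic solution. For all but finitely many $n$ there are constants
$c_{n,j}$ such that $u$ is stationary for $\p_{t_n}+\sum_{j<n}c_{n,j}\p_{t_j}$.
The differential operators $A_n=L_n+\sum_{j<n}c_{n,j}L_j$ commute with $D$ and
with each other, and satisfy
\[
HA_n=-A_n^*H,\qquad A_n\psi=a_n(k)\psi,\qquad
a_n=k^{2n+1}+\cdots\in\BC((k^{-1})).
\]
\end{theo}

\begin{proof}
The vector $\bv=L_n(\q)$ satisfies $H(\bv)=(F_n)_\zb\,\q$ and $(\q,\bv)=0$.
Applying $\p\pb$ to the second equation gives
$(F_n)_\zb=(\q_z,\bv_\zb)+(\q_\zb,\bv_z)$. So all the vectors $L_n(\q)$ solve the
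same linear elliptic system
\[
H(\bv)=\big((\q_z,\bv_\zb)+(\q_\zb,\bv_z)\big)\q
\]
on $\Sigma$, whose space of solutions is finite-dimensional. Hence, for all but
finitely many $n$, we can choose the $c_{n,j}$ so that $A_n(\q)=0$.

By Lemma~\ref{lm:triple}, the operator $\p[A_n,D]=HA_n+A_n^*H$ is multiplication by
a function, namely minus the derivative of $u$ along the combined flow. It
annihilates $\q$, so it is zero. By Lemma~\ref{lm:bloch}, $A_n=a_n(\cL)$.
\end{proof}

Thus $u$ is a finite-gap potential in the sense of \cite[Definition~4.8]{KN22}.

\subsection{The algebraic Fermi curve}\label{ss:fermi}

To pass from commuting operators to the Fermi curve, \cite[Theorem~4.12]{KN22}
quotes a result of \cite{Kr89} for smooth spectral curves. We argue directly. The
first step is the classical construction of \cite{BC,Kr77}. Maps from an
eigenline curve to a multiplier curve are used in a similar way in
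\cite{Boh,CLP}.

Fix a large $n$, and put $r=2n+1$, $A=A_n$, $B=A_{n+1}$. Let
\[
V_\lambda=\{\phi\in C^\infty(\BR^2)\mid H(\phi)=0,\ A(\phi)=\lambda\phi\}.
\]

\begin{lem}\label{lm:curve}
There are a smooth connected affine algebraic curve $\Gamma_+$ and a holomorphic
map $\Gamma_+\to C_u$ whose image contains all but finitely many of the
multipliers of the Bloch solutions in $\bigcup_{\lambda\ne0}V_\lambda$.
\end{lem}

\begin{proof}
Since $[D,A]=0$ and $\ct A=0$, the operator
\[
G=\p^{-1}uA=A_\zb+(A\p^{-1})u
\]
is differential. For $\lambda\ne0$ the space $V_\lambda$ is given by the equations
\begin{equation}\label{system}
A(\phi)=\lambda\phi,\qquad \lambda\phi_\zb=G(\phi).
\end{equation}
Indeed, on $V_\lambda$ the second equation is the $\zb$-derivative of the first.
Conversely, given the first, the $z$-derivative of the second is
$\lambda H(\phi)=0$. The identity
\[
(A-\lambda)(\lambda\pb-G)=(\lambda\pb-A\p^{-1}u)(A-\lambda)
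\]
shows that \eqref{system} is compatible, that is, it defines a flat connection for
the vector $(\phi,\phi_z,\dots,\p^{r-1}\phi)$. The value of this vector at the
origin identifies $V_\lambda$ with $\BC^r$. The translations by the two periods act
on it by matrices holomorphic in $\lambda\in\BC^\times$. They commute with the
action of $B$. The matrix $\mathsf B(\lambda)$ of the latter is found by reducing
the operators $\p^iB$ modulo $A-\lambda$, so it is polynomial in $\lambda$.

Let $R(\lambda,\mu)=\det(\mu-\mathsf B(\lambda))$. The same reduction applied to
$\psi$ gives $R(a_n(k),a_{n+1}(k))=0$. In the parameter $\kappa=a_n(k)^{1/r}$ this
reads $R(\kappa^r,\beta(\kappa))=0$ with $\beta=\kappa^{r+2}+\cdots$. As $r$ and
$r+2$ are coprime, the $r$ conjugate roots $\beta(\varepsilon\kappa)$,
$\varepsilon^r=1$, are distinct. So $R$ is irreducible, and its discriminant in
$\mu$ is not identically zero. Let $S$ be the finite set consisting of $0$ and the
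zeros of the discriminant, and put
\[
\Gamma_+=\{(\lambda,\mu)\mid R(\lambda,\mu)=0,\ \lambda\notin S\}.
\]
A point of $\Gamma_+$ determines an eigenline of $B$ in $V_\lambda$, which depends
holomorphically on the point. The translations preserve this line, and their
eigenvalues define the map $\Gamma_+\to C_u$. For $\lambda\notin S$ the eigenlines
span $V_\lambda$, so they account for all its multipliers. Each non-zero
$\lambda\in S$ contributes at most $r$ further multipliers.
\end{proof}

Exchanging $z$ and $\zb$, we obtain a differential operator $\bar A$ in $\pb$, of
some order $\bar r$, and a second map $\Gamma_-\to C_u$.

\begin{theo}\label{th:fermi}
The Fermi curve $\cC_u$ of any periodic solution of the $O(N)$ model is algebraic.
It has at most two connected components, and each of them is a compact Riemann
surface with finitely many points removed.
\end{theo}

\begin{proof}
We first show that the images of $\Gamma_\pm$ cover $C_u$ up to a countable set.
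The operators $A$ and $\bar A$ act on the finite-dimensional space of Bloch
solutions with a given multiplier. If either has a non-zero eigenvalue there,
Lemma~\ref{lm:curve} applies. Otherwise these Bloch solutions satisfy
\[
H(\phi)=A^j(\phi)=\bar A^j(\phi)=0
\]
for some $j$. These equations give a closed first-order linear system for the
functions $\p^i\phi$, $i<jr$, and $\pb^i\phi$, $i<j\bar r$. So for each $j$ their
solutions form a finite-dimensional space, which carries only finitely many
multipliers.

Conjugation of $H$ by $\e^{p_xx+p_yy}$ gives a family of operators
$W^{2,2}(\Sigma)\to L^2(\Sigma)$, holomorphic in $(p_x,p_y)$. They are compact
perturbations of $-\p\pb$, hence Fredholm of index zero. Therefore $C_u$ is locally
the zero set of one holomorphic function, the determinant of a finite-dimensional
Schur complement. By the previous paragraph $C_u$ has measure zero, so it is an
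analytic curve without isolated points. Those of the maps $\Gamma_\pm\to C_u$ that
are not constant lift to $\cC_u$, and the lifts cover $\cC_u$ up to a countable set.
In particular, there are at most two components.

Let $Z$ be a component. If $Z$ is not hyperbolic, then by the uniformization
theorem it is a sphere, a torus, $\BC$ or $\BC^\times$, and we are done. If $Z$ is
hyperbolic, then so are those of the curves $\Gamma_\pm$ that map to it. We use the
classical fact that a hyperbolic Riemann surface has finite Poincar\'e area if and
only if it is a compact surface with finitely many points removed (the
Gauss--Bonnet formula and Siegel's theorem; see \cite[Chapter~4]{Kat}). By the
Schwarz--Pick lemma, holomorphic maps do not increase this area. So $Z$ has finite
area, and the theorem follows.
\end{proof}

\begin{rem}
Condition \eqref{wm} is not used in this section, so the isotropic solutions, for
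which $\cE=0$, are included. The proofs also apply to twisted solutions, on which
the two translations act by commuting matrices from $O(N,\BC)$. In that case $u$
and $\cE$ are still periodic, and the vectors $L_n(\q)$ solve an elliptic system in
a flat vector bundle over $\Sigma$.
\end{rem}

\end{document}
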